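\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, stmaryrd}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\lto}{\longrightarrow}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Kh}{\widehat{K}}

\begin{document}

\title{Pushing forward matrix factorisations by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dyckerhoff and Murfet which presents the pushforward of a matrix factorisation as the image of an idempotent built from Atiyah classes. Division with remainder, by one element at a time, takes the place of the perturbation lemma. The argument works in every characteristic.
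\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an element of a commutative ring $R$. By a \emph{linear factorisation} of $W$ one means a $\mathbb{Z}/2$-graded $R$-module $X$ with an odd operator $d$ satisfying $d^2 = W$. When $X$ is free this is a \emph{matrix factorisation} in the sense of Eisenbud \cite{eisenbud}. If $W$ comes from a ring $S$ along a morphism $\varphi: S \lto R$, restriction of scalars turns $X$ into a linear factorisation $\varphi_*(X)$ over $S$, its \emph{pushforward}.

The pushforward is seldom finitely generated, and in applications one needs a finite substitute. Dyckerhoff and Murfet \cite{dm} found one, consisting of a quotient of $X$ together with an explicit idempotent. Their theorem describes the convolution of matrix factorisation kernels, and it underlies the computation of Khovanov--Rozansky homology in \cite{cm}. The purpose of this paper is to give a simpler proof.
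\vspace{0.2cm}

\textbf{Results.} Let $X$ be a matrix factorisation over $R$ of $W \in S$. Let $\bt = \{t_1,\ldots,t_n\}$ be a quasi-regular sequence in $R$ with $R/\bt R$ projective over $S$, and let $\lambda_1,\ldots,\lambda_n$ be odd $R$-linear operators on $X$ with $d\lambda_i + \lambda_i d = t_i$. We assume one of the following:
\begin{itemize}
\item[(a)] $R$ is separated and complete in the $\bt R$-adic topology;
\item[(b)] $R$ has an $S$-linear connection $\sum_i \partial_i \otimes \ud t_i$ as an $S[\bt]$-module, such that $p + \sum_i t_i\partial_i$ is bijective on $R$ for $1 \le p \le n$;
\item[(c)] the augmentation from the Koszul complex of $\bt$ to $R/\bt R$ is a homotopy equivalence of complexes of $S$-modules.
\end{itemize}
Choose any connection on $X$ or on its extension to the completion of $R$; on the latter one always exists. The components $A_i = [d,\partial_i]$ of the Atiyah class $\At_{S[\bt]/S}(X)$ act on $X/\bt X$, as do the $\lambda_i$.

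\begin{theoremn}
In the homotopy category of linear factorisations of $W$ over $S$ there are morphisms
\[
\xymatrix@C+3pc{
X/\bt X \ar@<-0.8ex>[r]_{\psi} & \varphi_*(X)[n] \ar@<-0.8ex>[l]_{\vartheta}
}
\]
with $\psi\vartheta = 1$, for which the idempotent $e = \vartheta\psi$ is
\begin{equation}\label{eq:product}
e = (-1)^n \lambda_1 \cdots \lambda_n A_n \cdots A_1 .
\end{equation}
If $n!$ is invertible in $S$, then
\begin{equation}\label{eq:dm}
e = \frac{1}{n!} (-1)^{\binom{n+1}{2}} \lambda_1 \cdots \lambda_n \At_{S[\bt]/S}(X)^n .
\end{equation}
\end{theoremn}

The main theorem of \cite{dm}, Theorem 10.1 there, is formula \eqref{eq:dm} under the further assumptions that $S$ is a $\mathbb{Q}$-algebra, that $X$ and $R/\bt R$ are finitely generated over $R$ and $S$ respectively, and that $R$ has a flat connection which is \emph{standard}. The bijectivity in (b) is part of the definition of standard \cite[Definition 8.6]{dm}. The version in their introduction first passes to the completion, a step justified in \cite[Remark 7.7]{dm} under hypothesis (c). Both versions are therefore covered. Hypothesis (c) cannot be weakened, see Remark \ref{remark:sharp}.
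\vspace{0.2cm}

\textbf{Earlier work.} The proof in \cite{dm} builds a contraction of the Koszul complex from a flat connection and verifies its side conditions. It then transports the contraction to $X$ by a curved perturbation lemma, and evaluates the top term of the resulting series. The later treatments known to us rest on the same deformation retract. In these Murfet shows, over $\mathbb{Q}$-algebras, that the $A_i$ and corrected versions of the $\lambda_i$ satisfy Clifford relations, and expresses the idempotent as a product of Clifford generators \cite{cut, ainfty}.

Here $\psi$ is written down directly as a product of $n$ commutators $[d,q_i]$, where $q_i$ is division by $t_i$. The equation $\psi\vartheta = 1$ is one application of the Leibniz rule for each factor, and \eqref{eq:product} holds because division agrees with differentiation to first order. The number $n!$ merely counts the orderings of the $A_i$. This argument uses no Koszul complex, and on its own it settles the case of complete rings and of regular sequences over a field. The Koszul complex enters only in Section \ref{section:completion}, to show that completion preserves the pushforward, and no formula has to be carried through that step.

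Several ingredients are known. The map $\vartheta$ is that of \cite{dm}. Splitting off a summand one regular element at a time is familiar for syzygies of modules, see Takahashi \cite[\S 2]{takahashi}. Division algorithms have been used to calculate connections in \cite{ainfty, hitchcock}. Lemma \ref{lemma:series} is in Lipman \cite[(3.3.2)]{lipman}, the anticommutation in Lemma \ref{lemma:atiyah} is in \cite[Theorem 3.11]{cut}, and Lemma \ref{lemma:euler} is the part of \cite[\S 8.1]{dm} that does not need flatness. We include proofs of all that we use. The contribution of this paper is the construction of $\psi$ by division and its comparison with the Atiyah class.

\section{Fundamentals}\label{section:fundamentals}

Rings are commutative. We keep $\varphi$, $W$, $X$, $\bt$ and the $\lambda_i$ as in the introduction, but impose none of (a), (b), (c) for now. Maps and homotopies are $S$-linear unless stated otherwise, and $\varphi_*$ is left out of the notation.

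Commutators are graded, so a homogeneous map $f$ between linear factorisations of $W$ has $[d,f] = df - (-1)^{|f|}fd$. We call $f$ \emph{closed} if $[d,f] = 0$, and write $f \simeq g$ if $f - g = [d,h]$ for some $h$. Since $W$ lies in $S$ we have
\[
[d,[d,f]] = 0, \qquad [d,fg] = [d,f]g + (-1)^{|f|} f[d,g].
\]
In particular $\simeq$ is preserved by composition with closed maps. The suspension $Y[n]$ has differential $(-1)^n d$, so a closed map $Y \lto Z$ of parity $n$ can be read as a morphism $Y[n] \lto Z$ or as a morphism $Y \lto Z[n]$.

Put $P = R/\bt R$ and $\Xb = X/\bt X$, with quotient map $\rho: X \lto \Xb$. Let $\Rh$ be the $\bt R$-adic completion of $R$, and put $\Xh = X \otimes_R \Rh$. We regard $R$ as an algebra over the polynomial ring $S[\bt]$. Quasi-regularity of $\bt$ means that the natural map from the polynomial ring $P[\bt]$ to $\bigoplus_m (\bt R)^m/(\bt R)^{m+1}$ is bijective.

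\begin{lemma}\label{lemma:series}
There is an isomorphism of $S[\bt]$-modules $P\llbracket \bt \rrbracket \cong \Rh$ compatible with the projections to $P$.
\end{lemma}
\begin{proof}
As $P$ is projective over $S$, the map $R \lto P$ has a section $\sigma$. The $S[\bt]$-linear map $P[\bt] \lto R$ extending $\sigma$ is bijective on the associated graded modules of the $\bt$-adic filtrations. It is therefore bijective modulo each power of $(\bt)$, and we pass to the limit.
\end{proof}

It follows that $\Rh$ is separated and complete, that $\bt$ is quasi-regular in $\Rh$ with quotient $P$, and that $\Xh/\bt\Xh = \Xb$. Finally we fix a homogeneous $R$-basis of $X$. An $S$-linear operator on an $R$-module $M$ then acts coordinatewise on $X \otimes_R M$.

\section{Outline}

Suppose that $n = 1$ and that $t = t_1$ is a nonzerodivisor. The exact sequence
\[
0 \lto X \stackrel{t}{\lto} X \lto X/tX \lto 0
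\]
splits as a sequence of graded $S$-modules, and a splitting is a rule $q$ for dividing by $t$ and discarding the remainder. Up to sign the connecting morphism $X/tX \lto X[1]$ is $[d,q]$. It is a split epimorphism in the homotopy category because $t \simeq 0$. Now $q$ and $\partial/\partial t$ both send $tx$ to $x$ modulo $t$, so after reduction modulo $t$ the connecting morphism becomes the Atiyah class.

For general $n$ we compose $n$ such morphisms. Section \ref{section:atiyah} records the two properties of the Atiyah class that we need, Section \ref{section:idempotent} carries out the argument just described, and Section \ref{section:completion} reduces the theorem to the complete case.

\section{The Atiyah class}\label{section:atiyah}

A \emph{connection} $\nabla = \sum_i \partial_i \otimes \ud t_i$ on an $S[\bt]$-module amounts to a family of $S$-linear operators with $[\partial_i,t_j] = \delta_{ij}$. On a graded module the $\partial_i$ are required to be even. They need not commute with one another. By Lemma \ref{lemma:series}, the partial derivatives of power series give a connection on $\Rh$ and hence on $\Xh$.

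Let $Z$ be $X$ or $\Xh$, equipped with a connection. If $f$ is an $S[\bt]$-linear operator on $Z$ then so is $[\partial_i,f]$, by the Jacobi identity. Thus the components
\[
A_i = [d,\partial_i]
\]
of the \emph{Atiyah class} $[d,\nabla]$ are odd, closed and $S[\bt]$-linear, and they descend to $\Xb$. With top forms trivialised by $\ud t_1 \wedge \cdots \wedge \ud t_n$, the $n$-th power of the Atiyah class is
\[
\At_{S[\bt]/S}(X)^n = \sum_{\tau \in S_n} \sgn(\tau) A_{\tau(1)} \cdots A_{\tau(n)},
\]
with the sign conventions of \cite[\S 9.1]{dm}. The composite $D_i: X \lto Z \stackrel{\partial_i}{\lto} Z \lto \Xb$ satisfies
\begin{equation}\label{eq:firstorder}
D_i t_j = \delta_{ij}\, \rho, \qquad [d,D_i] = A_i \rho.
\end{equation}

\begin{lemma}\label{lemma:atiyah}
Up to homotopy the operators $A_i$ on $\Xb$ are independent of $Z$ and $\nabla$, and they anticommute. Consequently, on $\Xb$,
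\begin{equation}\label{eq:orderings}
\At_{S[\bt]/S}(X)^n \simeq (-1)^{\binom{n}{2}}\, n!\, A_n \cdots A_1 .
\end{equation}
\end{lemma}
\begin{proof}
If $D_i'$ and $A_i'$ come from a second choice, then by \eqref{eq:firstorder} the map $D_i - D_i'$ vanishes on $\bt X$ and induces a homotopy between $A_i$ and $A_i'$ on $\Xb$. The operator $[\partial_i,A_j]$ is $S[\bt]$-linear, so it also descends to $\Xb$, and $[d,[\partial_i,A_j]] = A_iA_j + A_jA_i$.
\end{proof}

\section{The idempotent}\label{section:idempotent}

We begin with a single element.

\begin{lemma}\label{lemma:one}
Let $Y$ be a linear factorisation of $W$ over $R$ and let $t \in R$. Suppose that $\lambda$ is an odd and $q$ an even operator on $Y$ with $[d,\lambda] = t$ and $qt = 1$. Then $-\lambda$ and $[d,q]$ induce closed odd maps
\[
\vartheta: Y \lto Y/tY, \qquad \psi: Y/tY \lto Y,
\]
and $\psi\vartheta \simeq 1$.
\end{lemma}
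\begin{proof}
The map $\vartheta$ is closed since $[d,\lambda] = t$ vanishes modulo $t$. The closed operator $[d,q]$ factors through $Y/tY$ since $[d,q]t = [d,qt] = 0$. Finally
\[
[d,q\lambda] = [d,q]\lambda + qt = 1 - \psi\vartheta. \qedhere
\]
\end{proof}

\begin{definition}
Put $R_i = R/(t_{i+1},\ldots,t_n)$. We say that $\bt$ is \emph{split over $S$} if, for $1 \le i \le n$, multiplication by $t_i$ on $R_i$ has an $S$-linear left inverse $q_i$.
\end{definition}

\begin{example}\label{example:complete}
If $R$ is separated and complete, then $R_i \cong P\llbracket t_1,\ldots,t_i \rrbracket$ by Lemma \ref{lemma:series}, and $\bt$ is split. The operator $q_i$ deletes the monomials not divisible by $t_i$ and divides the others by $t_i$. The same rule works when $R$ is free over $S[\bt]$.
\end{example}

\begin{example}
If $t_n,\ldots,t_1$ is a regular sequence in an algebra $B$ over a field $k$, then $\bt$ is split over $k$. It is therefore split over $S$ in $R = S \otimes_k B$, for every $k$-algebra $S$. Convolution of kernels leads to rings of this form, with $B$ a polynomial ring.
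\end{example}

\begin{proposition}\label{prop:split}
Suppose that $\bt$ is split over $S$, and let $\vartheta = (-1)^n \lambda_1 \cdots \lambda_n \rho$. There is a closed map $\psi: \Xb \lto X$ of parity $n$ with
\[
\psi\vartheta \simeq 1, \qquad \vartheta\psi \simeq (-1)^n \lambda_1 \cdots \lambda_n A_n \cdots A_1 .
\]
\end{proposition}
\begin{proof}
Put $X_i = X \otimes_R R_i$, so that $X_n = X$, $X_0 = \Xb$ and $X_{i-1} = X_i/t_iX_i$. Both $\lambda_i$ and $q_i$ act on $X_i$, and Lemma \ref{lemma:one} gives closed odd maps
\[
\vartheta_i = -\lambda_i: X_i \lto X_{i-1}, \qquad \psi_i = [d,q_i]: X_{i-1} \lto X_i
\]
with $\psi_i\vartheta_i \simeq 1$. Since $\vartheta = \vartheta_1 \cdots \vartheta_n$, the map $\psi = \psi_n \cdots \psi_1$ satisfies $\psi\vartheta \simeq 1$.

Let $\rho_i: X_i \lto \Xb$ be the quotient map. By \eqref{eq:firstorder}, $D_i$ descends to a map $X_i \lto \Xb$, and there $D_it_i = \rho_i = \rho_iq_it_i$. Hence $\rho_iq_i - D_i$ descends further to a map $h_i: X_{i-1} \lto \Xb$, and
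\[
[d,h_i] = \rho_i\psi_i - A_i\rho_{i-1}.
\]
Using this for $i = n, \ldots, 1$ in turn gives $\rho\psi \simeq A_n \cdots A_1$. It remains to compose with $(-1)^n\lambda_1 \cdots \lambda_n$, which is closed on $\Xb$.
\end{proof}

Together with \eqref{eq:orderings}, this proves the theorem whenever $\bt$ is split, and in particular under hypothesis (a).

\section{Passing to the completion}\label{section:completion}

Let $K$ be the Koszul complex of $\bt$: the exterior algebra over $R$ on generators $\theta_1,\ldots,\theta_n$ of homological degree one, with differential $\delta = \sum_i t_i\theta_i^*$. Here $\theta_i^*$ is contraction, and we also write $\theta_i$ for left multiplication. Let $\pi: K \lto P$ be the augmentation. When tensoring a complex with $X$ we reduce its grading modulo $2$ and use Koszul signs.

\begin{lemma}\label{lemma:euler}
Hypothesis \textup{(b)} implies hypothesis \textup{(c)}.
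\end{lemma}
\begin{proof}
Put $\nabla = \sum_i \partial_i\theta_i$. From $[\partial_i,t_j] = \delta_{ij} = [\theta_i,\theta_j^*]$ we find that the chain map $L = [\delta,\nabla]$ acts on $K_p$ as $p + \sum_i t_i\partial_i$. It is thus bijective in positive degrees, and $h = L^{-1}\nabla$ is defined. As $L[\delta,h] = L$, the chain map $1 - [\delta,h]$ vanishes in positive degrees, and hence also on $\delta K_1 = \bt R$. So $1 - [\delta,h] = s\pi$ for a map $s: P \lto K_0$, and applying $\pi$ shows that $\pi s = 1$.
\end{proof}

\begin{proposition}\label{prop:completion}
Under hypothesis \textup{(c)}, the canonical map $c: X \lto \Xh$ is a homotopy equivalence over $S$.
\end{proposition}
\begin{proof}
Put $\Kh = K \otimes_R \Rh$, and give both $t_i$ and $\theta_i$ the multidegree $e_i \in \mathbb{N}^n$. By Lemma \ref{lemma:series}, $\Kh$ is the product of its multigraded pieces. The piece of multidegree zero is $P$. Every other piece is a Koszul complex on a nonempty sequence $1,\ldots,1$ with coefficients in $P$, and so is contractible. Hence $\Kh \lto P$ is a homotopy equivalence over $S$, and by (c) so is $K \lto \Kh$.

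The cone $Q$ of $K \lto \Kh$ is therefore a bounded complex of $R$-modules with an $S$-linear contraction $h$. Extend $h$ to $X \otimes_R Q$ using the basis of $X$ and Koszul signs. The total differential is $d + \delta$, and
\[
[d + \delta,h] = 1 + [d,h].
\]
The operator $[d,h]$ raises the degree in $Q$, so it is nilpotent. Thus $X \otimes_R Q$ has a null-homotopic automorphism and is contractible. In other words $X \otimes_R K \lto \Xh \otimes_R K$ is a homotopy equivalence over $S$.

Tensoring $X$ with the Koszul complex of $t_i$ gives the cone of the null-homotopic map $t_i$, which is isomorphic over $R$ to $X \oplus X[1]$. By induction $X$ is a direct summand of $X \otimes_R K$ over $R$. Tensoring with $R \lto \Rh$ exhibits $c$ as a direct summand of the homotopy equivalence just obtained, so $c$ is itself a homotopy equivalence.
\end{proof}

We can now prove the theorem of the introduction.

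\begin{theorem}\label{theorem:main}
Assume \textup{(a)}, \textup{(b)} or \textup{(c)}. In the homotopy category over $S$, the morphism $\vartheta = (-1)^n\lambda_1 \cdots \lambda_n\rho: X[n] \lto \Xb$ has a left inverse $\psi$ such that $e = \vartheta\psi$ is given by \eqref{eq:product}, and also by \eqref{eq:dm} if $n!$ is invertible in $S$.
\end{theorem}
\begin{proof}
By Example \ref{example:complete}, Proposition \ref{prop:split} applies to $\Xh$ over $\Rh$. It provides maps $\widehat{\vartheta}$ and $\widehat{\psi}$ between $\Xh$ and $\Xb$, with $\widehat{\vartheta}c = \vartheta$. The map $c$ is an isomorphism in case (a), and in the other cases it has a homotopy inverse by Lemma \ref{lemma:euler} and Proposition \ref{prop:completion}. Put $\psi = c^{-1}\widehat{\psi}$. Then $\psi\vartheta \simeq 1$, and $\vartheta\psi \simeq \widehat{\vartheta}\widehat{\psi}$ is given by \eqref{eq:product}. By Lemma \ref{lemma:atiyah} it does not matter which connection on $X$ or $\Xh$ is used. Formula \eqref{eq:dm} follows from \eqref{eq:orderings}, because $\binom{n+1}{2} + \binom{n}{2} \equiv n \pmod 2$.
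\end{proof}

\begin{remark}
Since $\vartheta$ is a split monomorphism, the equation $\vartheta\psi = e$ determines $\psi$ up to homotopy. Our $\psi$ is therefore the morphism obtained by perturbation in \cite{dm}.
\end{remark}

\begin{remark}\label{remark:sharp}
Hypothesis (c) is necessary if Theorem \ref{theorem:main} is to hold for all $W$ and $X$. Indeed, take $W = 0$, $X = K$ and $\lambda_i = \theta_i$. Then $\vartheta$ factors through $\pi$, so $\psi\vartheta \simeq 1$ yields an equation $1 - s\pi = [\delta,h]$. Its component of homological degree zero shows, as in Lemma \ref{lemma:euler}, that $\pi$ is a homotopy equivalence.

Quasi-regularity alone is not enough. Let $S = k$ be a field and let $R$ be the trivial square-zero extension of $k[t]$ by $k[t,t^{-1}]/k[t]$. Then $t$ is quasi-regular and $R/tR = k$. For $X = K$ the cohomology of $X$ has dimension two, whereas $e = \theta\theta^*$ has rank one on $\Xb = k \oplus k\theta$. The passage to the completion in the introduction of \cite{dm} must therefore be read with the hypothesis made in their Section 7.
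\end{remark}

\end{document}
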